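\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\GL}{\operatorname{GL}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{Tame Automorphisms and Generating Tuples of\\ Finite-Dimensional Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove the analogue of Wiegold's conjecture for associative algebras in characteristic zero. If a finite-dimensional algebra $B$ can be generated by fewer than $m$ elements and $m\geq 3$, then the tame automorphisms of the free algebra of rank $m$ act transitively on the generating $m$-tuples of $B$. In particular, Reichstein's transitivity theorems for $m$-tuples of $n\times n$ matrices, known for $m\geq n+1$, hold for all $m\geq 3$. The classification of maximal subalgebras reduces the problem to matrix algebras. These are handled by a nilpotency criterion, which we prove using isomonodromic deformations.
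\footnote{2020 \textit{Mathematics Subject Classification}. Primary 16W20; Secondary 16S10, 16R30, 34M56.\\
{\bf Keywords} maximal subalgebra, tame automorphism, matrix invariants, Wiegold conjecture}
\end{abstract}

\section*{Introduction}

An algebraic structure usually has many generating sets, and one would like to know whether they are all related by elementary changes. For groups these changes are the Nielsen moves. A conjecture attributed to Wiegold predicts that they connect any two generating $m$-tuples of a finite simple group when $m\geq 3$, and Pak asked the same for every finite group generated by fewer than $m$ elements (\cite{Pak}, \cite{Lu}, \cite{Ge}). For commutative algebras, the question is whether two embeddings into an affine space differ by an automorphism of that space. This holds when the ambient dimension is large enough (\cite{Ka}, \cite{Sr}).

For associative algebras, an elementary change adds to one generator a noncommutative polynomial in the others. The basic case is a matrix algebra, and the closest earlier work is due to Reichstein \cite{Re}. Let $Q_{m,n}$ be the variety of semisimple $n$-dimensional representations of the free algebra of rank $m$. He proved that for $m\geq n+1$ the automorphisms of $Q_{m,n}$ which preserve representation type act transitively on the points of each type. He also proved that they act $k$-transitively on the simple representations, for every $k$. For $3\leq m\leq n$ he obtained only weaker statements, and to our knowledge this range has remained open. (The converse problem, whether every automorphism preserves the types, is studied in \cite{KR}.) We are thus led to two questions:
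\begin{enumerate}
\item Do Reichstein's theorems hold for all $m\geq 3$, independently of $n$?
\item Are any two generating $m$-tuples of a finite-dimensional algebra related by elementary changes, provided that $m$ is not the least possible number of generators?
\end{enumerate}

Our main result answers both. Write $d(B)$ for the least number of generators of $B$.

\begin{theorem}\label{t.main}
Let $B$ be a finite-dimensional algebra over a field $\KK$ of characteristic zero, and let $m\geq 3$ satisfy $m>d(B)$. Then any two generating $m$-tuples of $B$ are connected by a finite sequence of moves
$$a_i\longmapsto a_i+f(a_1,\dots,a_{i-1},a_{i+1},\dots,a_m),$$
where $f$ is a noncommutative polynomial over $\KK$.
\end{theorem}

Semisimple algebras have $d(B)\leq 2$, so for them the only condition is $m\geq 3$. The conclusion fails for $M_n(\KK)$ when $m=2$ and $n\geq 2$. The theorem also holds in characteristic large with respect to $m$ and $\dim B$, including over finite fields. We do not settle small positive characteristic.

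The plan of the proof comes from the classification of maximal subalgebras by Iovanov and Sistko \cite{IS}, which was applied to random generation in \cite{SS}. It suffices to move a generating tuple until its last $m-1$ entries lie in no maximal subalgebra. The maximal subalgebras are block triangular, diagonal, or of split type, and the three kinds can be avoided separately. Split type is a matter of linear algebra modulo $J(B)^2$, and the diagonal subalgebras are detected by traces.

The block triangular subalgebras are the real difficulty. Linear changes of generators cannot avoid them (Example \ref{e.linear}). A dimension count reduces the problem to one extreme situation, in which $m-1$ entries always generate a nilpotent algebra. We show that all $m$ entries then do so. This is an associative counterpart of the Platonov--Potapchik problem on linear groups with unipotent primitive elements (\cite{PP}; see \cite{AG} for related recent work). To prove it, we regard the tuple as the residues of a Fuchsian system. The hypothesis makes the associated tau function constant, and Liouville's theorem finishes the argument.

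Several ingredients are borrowed. The reduction to redundant tuples is standard for groups \cite{Gi}, and our treatment of the radical is modelled on Dunwoody's for solvable groups \cite{Du}. The determinant in Section \ref{s.nil} is the tau function of \cite{JMU}, in the form obtained by gluing in \cite{GL}, \cite{CGL}. Its derivative is computed as in \cite{Wi}. Bounding the coefficients of a differential equation by the growth of its solutions is classical \cite{La}, and our cyclic vector is in the spirit of \cite{Katz}.

There are five sections. Section 1 collects background. Section 2 treats redundant tuples and lifts through the radical. Section 3 proves the nilpotency criterion. Section 4 deals with simple and then semisimple algebras, and proves Theorem \ref{t.main}. Section 5 contains applications and examples.

\section{Maximal Subalgebras, Tame Automorphisms and Traces}

\subsection{Maximal subalgebras}

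Algebras are associative and unital, and $J(B)$ is the Jacobson radical. A tuple generates $B$ exactly when it lies in no maximal subalgebra, and this is a Zariski open condition. We use the following form of the classification.

\begin{theorem}[{\cite[Theorem 0.1]{IS}}]\label{t.IS}
Let $B=S\oplus J$ be a finite-dimensional complex algebra, with $J=J(B)$ and $S=\prod_jM_{n_j}(\CC)$. Up to conjugation by a unit of $B$, a maximal subalgebra is obtained in one of three ways:
\begin{enumerate}
\item[(a)] one factor of $S$ is replaced by a block upper triangular subalgebra with two blocks;
\item[(b)] two factors of equal size are replaced by the diagonal in their product;
\item[(c)] $J$ is replaced by a maximal $S$-sub-bimodule of $J$ containing $J^2$.
\end{enumerate}
\end{theorem}

The subalgebras in (c) are said to be of {\bf split type}.

\subsection{Tame automorphisms}

From now on $m\geq 3$. Put $F=\KK\langle x_1,\dots,x_m\rangle$ and $F'=\KK\langle x_2,\dots,x_m\rangle$, and let $F'_+$ consist of the elements of $F'$ without constant term. A tuple $a\in B^m$ is a homomorphism $F\to B$, so an automorphism $g$ of $F$ acts by $ag=a\circ g$. The {\bf tail} of $a$ is $(a_2,\dots,a_m)$. We call $a$ {\bf redundant} if its tail generates $B$.

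Let $E$ be the group generated by the automorphisms which add to one $x_i$ a polynomial in the other variables. The {\bf tame group} $\Gamma$ is generated by $E$ and $\GL_m(\KK)$. Each element of $\Gamma$ is an element of $E$ times a rescaling of $x_1$. Hence $a\Gamma$ contains a redundant tuple if and only if $aE$ does. Let $\Gamma_0\subset\Gamma$ be generated by $\GL_m(\KK)$ and the maps $x_1\mapsto x_1+f$ with $f\in F'_+$.

\begin{lemma}\label{l.irr}
For $\KK=\CC$, the Zariski closure of an orbit $a\Gamma\subset B^m$ is irreducible. Hence finitely many open conditions, each satisfied somewhere on the orbit, are satisfied simultaneously somewhere on it.
\end{lemma}
\begin{proof}
By varying coefficients, each element of $\Gamma$ can be placed in an irreducible algebraic family in $\Gamma$ which contains the identity. The product of two such families is another, and contains both. Choose a family for which the closure of its translates of $a$ has the largest dimension. This closure contains $a\Gamma$.
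\end{proof}

\subsection{Traces}\label{s.tr}

We recall some standard facts (\cite{Ar}, \cite{Pr}). The {\bf character} of $a\in M_n(\CC)^m$ is the function $\chi_a(w)=\tr w(a)$ on $F$. The traces of words generate the invariants of simultaneous conjugation, and the points of the quotient variety $Q_{m,n}$ are the characters. Closed conjugation-stable sets have closed images in $Q_{m,n}$. The closure of a conjugacy class contains its semisimplification.

We call a tuple {\bf nilpotent} if all products of $n$ of its entries vanish. Equivalently, all nonempty words have trace zero. By Hilbert's theorem, finitely many homogeneous invariants whose common zeros are the nilpotent tuples define a finite morphism on $Q_{m,n}$. Finally, the trace form on a subalgebra $C\subset M_n(\CC)$ has radical $J(C)$.

\section{General Results}

We begin by showing that it is enough to reach one redundant tuple.

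\begin{lemma}\label{l.red}
Let $\KK$ be infinite. If $a\in B^m$ is redundant, then $aE$ contains a nonempty open subset of $B^m$. Hence all redundant tuples lie in one $E$-orbit.
\end{lemma}
\begin{proof}
Let $O_i$ be the set of $b\in B^m$ such that $b_1,\dots,b_{i-1},a_{i+1},\dots,a_m$ generate $B$. It is open, and it is nonempty because we may take $b_j=a_{j+1}$ for $j<i$. Given $b\in\bigcap_iO_i$, replace $a_1$ by $b_1$, then $a_2$ by $b_2$, and so on. At each step the other entries generate $B$, so the step is an elementary move. Any two nonempty open subsets of $B^m$ meet.
\end{proof}

We turn to split type. Let $S$ be a semisimple complex algebra and $M$ a simple $S$-bimodule. For a generating $k$-tuple $v$ of $S$, put
$$H(v)=M^k/\{([\xi,v_1],\dots,[\xi,v_k]):\xi\in M\}.$$
The kernel of $\xi\mapsto([\xi,v_i])_i$ is the centralizer of $S$ in $M$. So $\dim H(v)$ depends on $k$ but not on $v$.

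\begin{lemma}\label{l.crit}
Let $B=S\oplus J$, where $J^2=0$ and $J$ is a direct sum of copies of $M$. For $\nu\in J^k$, the tuple $v+\nu$ generates $B$ if and only if the map
$$\Hom_{S\text{-}S}(J,M)\to H(v),\qquad h\mapsto(h(\nu_1),\dots,h(\nu_k)),$$
is injective.
\end{lemma}
\begin{proof}
Only subalgebras of split type can contain $v+\nu$. By Theorem \ref{t.IS}, they have the form $(1+j)(S\oplus\ker h)(1-j)$ with $j\in J$ and $h\neq0$. Such a subalgebra contains $v+\nu$ exactly when $h(\nu_i)=[h(j),v_i]$ for all $i$.
\end{proof}

\begin{proposition}\label{p.lift}
Let $B$ be a finite-dimensional complex algebra with $d(B)<m$. Suppose that $a\in B^m$ generates $B$ and is redundant modulo $J(B)$. Then $a\Gamma$ contains a redundant tuple.
\end{proposition}
\begin{proof}
Write $B=S\oplus J$. For a simple bimodule $M$, let $J_M$ be the intersection of the kernels of all $B$-bimodule maps $J\to M$. By Theorem \ref{t.IS}, every maximal subalgebra contains some $J_M$. So a tuple generates $B$ if it generates each of the finitely many algebras $B/J_M$. By Lemma \ref{l.irr}, we may assume that $B$ is as in Lemma \ref{l.crit}.

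Choose $v=(v_2,\dots,v_m)\in S^{m-1}$ such that $v_2$ and $v_m$ each have distinct eigenvalues on the direct sum of the simple $S$-modules. Require also that, on each simple module, all off-diagonal entries of $v_2$ in an eigenbasis of $v_m$ are nonzero. Then $v$ generates $S$. By Lemma \ref{l.red} we may assume $a\equiv(0,v)$ modulo $J$.

We have $H(0,v)=M\oplus H'$, where $H'=H(v)\neq0$. By Lemma \ref{l.crit}, $a$ embeds $\Hom_{S\text{-}S}(J,M)$ as a subspace $N\subset M\oplus H'$, and $a$ is redundant exactly when $N\cap M=0$. The same lemma, applied to a generating $(m-1)$-tuple of $B$, gives $\dim N\leq\dim H'$.

The stabilizer of $(0,v)$ in $\Gamma$ acts linearly on $M\oplus H'$ by differentiation, and moves $N$ accordingly. Let $\mathfrak g$ be the Lie algebra of the Zariski closure of this linear group. It suffices to prove $\mathfrak g\supset\mathfrak{sl}(M\oplus H')$, since the open condition $N\cap M=0$ can then be met.

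First, $\mathfrak g$ contains every linear map $\psi:H'\to M$. Indeed, let $\nu^1,\dots,\nu^h\in M^{m-1}$ represent a basis of $H'$. By Lemma \ref{l.crit}, $v+(\nu^1,\dots,\nu^h)$ generates $S\oplus M^h$. So some $f\in F'$ takes the value $(\psi\nu^1,\dots,\psi\nu^h)\in M^h$ at this tuple. The automorphism $x_1\mapsto x_1+f$ fixes $(0,v)$ and acts as $1+\psi$.

Next, let $e,e'$ be spectral idempotents of $v_m$ with $eMe'\neq0$. This space is a line, and $e,e'$ are polynomials in $v_m$. For $2\leq i<m$, the automorphisms $x_i\mapsto x_i+\lambda e(x_m)x_1e'(x_m)$ show that $\mathfrak g$ contains the map $M\to H'$ which places $e\xi e'$ in position $i$. The same holds for position $m$, with the idempotents of $v_2$. These maps have rank at most one, and their images span $H'$.

Those for position $2$ are nonzero. For if $[\xi,v_m]=0$, then $\xi$ is zero or diagonal, so $[\xi,v_2]$ has zero diagonal and symmetric support, and cannot have exactly one nonzero entry. Thus $\mathfrak g$ contains a family of nonzero maps $w\otimes l$ in which the vectors $w$ span $H'$ and the forms $l$ span $M^*$.

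For two members $\varphi=w\otimes l$ and $\varphi'=w'\otimes l'$ of this family,
$$[[\varphi,\psi],\varphi']=l(\psi w')\,w\otimes l'+l'(\psi w)\,w'\otimes l.$$
Either $\varphi$ and $\varphi'$ are proportional, or we can choose $\psi$ so that the two coefficients are $1$ and $0$. In both cases $w\otimes l'\in\mathfrak g$. So $\mathfrak g$ contains $\Hom(M,H')$ as well as $\Hom(H',M)$, and these generate $\mathfrak{sl}(M\oplus H')$.
\end{proof}

\section{A Nilpotency Criterion}\label{s.nil}

\begin{theorem}\label{t.nil}
Let $X\subset M_n(\CC)^m$ be Zariski closed and stable under $\Gamma_0$ and under conjugation. If every point of $X$ has a nilpotent tail, then every point of $X$ is nilpotent.
\end{theorem}

Fix such an $X$, with ideal $I(X)$. Since $X$ is $\GL_m$-stable, it is a cone, and any $m-1$ linear combinations of the entries of one of its points form a nilpotent tuple. A function on $X$ is called holomorphic if it is locally the restriction of a holomorphic function. By restriction to lines, such a function is zero if it vanishes near the origin. The letter $c$ denotes positive constants which do not depend on the point of $X$.

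\begin{lemma}\label{l.fields}
For $i\neq j$, let $\theta_{ij}$ be the vector field given by $\dot a_i=[a_j,a_i]$ and $\dot a_k=0$ for $k\neq i$. Then $\theta_{ij}I(X)\subset I(X)$.
\end{lemma}
\begin{proof}
For distinct $i,j,k$, the fields $\dot a_i=[a_j,a_k]$ and $\dot a_k=a_i$ generate subgroups of $\Gamma_0$. Their bracket is $\pm(\theta_{ij}-\theta_{kj})$, which therefore preserves $I(X)$. So does $\sum_{i\neq j}\theta_{ij}$, which is infinitesimal conjugation by $a_j$. The field $\theta_{ij}$ is a linear combination of these.
\end{proof}

\subsection{Gluing two nilpotent systems}

Fix distinct points $p_1,\dots,p_{m-1}$ with $|p_i|<1/4$. For $b\in X$, put $\sigma=b_1+\dots+b_{m-1}$, and consider the differential equations
$$Y'=\sum_{i<m}\frac{b_i}{s-p_i}\,Y,\qquad Y'=\Big(\frac{\sigma}{s}+\frac{b_m}{s-1}\Big)Y.$$
Both $(b_1,\dots,b_{m-1})$ and $(\sigma,b_m)$ are nilpotent. We may therefore solve each equation universally, in a free algebra modulo words of length $n$. There $\operatorname{ad}\sigma$ is nilpotent, so the Frobenius method gives solutions $G_-(s)s^\sigma$ and $G(s)s^\sigma$ respectively. Here $G_-$ is holomorphic on $|s|>1/4$ including infinity, $G$ is holomorphic on $|s|<1$, and $G_-(\infty)=G(0)=1$. The matrices $G_-^{\pm1}$ and $G^{\pm1}$ are unipotent and are \emph{polynomial} in $b$.

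For $|\tau|<1/2$, put $G_+(s)=G(\tau s)$ and $Y_\pm=G_\pm s^\sigma$. If $u=1/\tau$, then $Y_+$ solves the equation with coefficient $\sigma/s+b_m/(s-u)$. We glue $Y_-$ to $Y_+$ along the unit circle. For this we seek a factorization
\begin{equation}\label{e.fact}
g:=G_+G_-^{-1}=H_-^{-1}H_+,
\end{equation}
where $H_+$ is holomorphic and invertible on $|s|\leq1$, $H_-$ is so on $|s|\geq1$ including infinity, and $H_-(\infty)=1$.

Let $P$ be the projection of $L^2(S^1,\CC^n)$ onto the nonnegative Fourier modes. Put $Q=1-P$, and let $T(f)=PfP$ act on the range of $P$. By the Birkhoff factorization theorem \cite{CG}, a factorization (\ref{e.fact}) exists exactly when $T(g)$ is invertible. It is then unique, and
\begin{equation}\label{e.inv}
T(g)^{-1}=H_+^{-1}PH_-P,\qquad H_+^{-1}=T(g)^{-1}1,
\end{equation}
the last identity being read column by column. The operators $T(G_+^{-1})$ and $T(G_-)$ are invertible, and
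$$T(G_+^{-1})\,T(g)\,T(G_-)=1+K,\qquad K=T(G_+^{-1})\,PG_+\,QG_-^{-1}P\,T(G_-).$$
Truncating the Laurent series of $G_-^{-1}$ at order $j$ approximates $QG_-^{-1}P$ by an operator of rank at most $nj$, with error at most $c(1+|b|)^n2^{-j}$. So the singular values of $K$ satisfy
\begin{equation}\label{e.sing}
s_j(K)\leq c(1+|b|)^c\,2^{-j/n}.
\end{equation}
Hence $D(b,\tau)=\det(1+K)$ is holomorphic, and (\ref{e.fact}) exists exactly where $D\neq0$. We have $K=0$ if $\tau=0$, and $K=O(|b|)$ as $b\to0$.

Where $D\neq0$ and $\tau\neq0$, define $Y=H_+Y_-$ inside the circle and $Y=H_-Y_+$ outside. The two definitions agree on the circle. The matrix $Y'Y^{-1}$ is single-valued, has simple poles and vanishes at infinity. With $p_m=u$, we get
$$A:=Y'Y^{-1}=\sum_{i=1}^m\frac{a_i}{s-p_i},$$
where $a_i=H_+(p_i)b_iH_+(p_i)^{-1}$ for $i<m$, and $\sum_ia_i=\sigma+b_m$. These formulas define a holomorphic map $a(b,\tau)$, also at $\tau=0$. It satisfies $a(b,0)=b$ and $a(b,\tau)=b+O(|b|^2)$.

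\begin{lemma}\label{l.tau}
For all $b\in X$ and $|\tau|<1/2$, we have $D(b,\tau)=1$ and $a(b,\tau)\in X$.
\end{lemma}
\begin{proof}
It is enough to treat small $b$. Choose a local branch of $\log u$, and put
$$\beta=u^\sigma b_mu^{-\sigma},\qquad b(u)=(b_1,\dots,b_{m-1},\beta).$$
This curve follows the field $\sum_{i<m}\theta_{mi}$, so it lies in $X$ by Lemma \ref{l.fields}. Evaluate all our objects at $(b(u),1/u)$, and write a dot for $d/du$. Then $Y_-$ is constant, and $Y_+=u^\sigma G(s/u)(s/u)^\sigma$ with $G$ computed at $b$. Consequently
$$\eta:=\dot Y_+Y_+^{-1}=\dot G_+G_+^{-1}=-\frac{s\beta}{u(s-u)}.$$
The matrix $\dot YY^{-1}$ is holomorphic inside the circle, and equals $\dot H_-H_-^{-1}+H_-\eta H_-^{-1}$ outside. It is therefore $-a_m/(s-u)-\beta/u$. Comparing mixed derivatives of $Y$ gives the Schlesinger equation
\begin{equation}\label{e.sch}
\dot a=\sum_{i<m}\frac{(\theta_{im}+\theta_{mi})(a)}{u-p_i}-\frac{[\beta,a]}{u},
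\end{equation}
where the last bracket is taken entry by entry.

For homogeneous $f\in I(X)$, expand $f(a(tb,\tau))=\sum_kt^kf_k(b,\tau)$. Note that $f_k=0$ for $k<\deg f$. Suppose that some $f_k$ is nonzero. Choose $k$ least possible, and then $f$ of largest degree with $f_k\neq0$. Differentiate $f(a)$ by (\ref{e.sch}), replace $b$ by $tb$, and take the coefficient of $t^k$.

Since $b(u)=b+O(|b|^2)$, the left side gives $\partial_uf_k(b,1/u)$. On the right, the polynomials $(\theta_{im}+\theta_{mi})f$ lie in $I(X)$ and have larger degree, so they contribute nothing. The last term gives elements of $I(X)$ multiplied by entries of $\beta$, so it has order greater than $k$. Thus $f_k$ does not depend on $\tau$. It vanishes at $\tau=0$, because $a(b,0)=b$. This contradiction proves $a(b,\tau)\in X$.

Now differentiate $D$. Using $T(\eta g)-T(\eta)T(g)=P\eta QgP$ and (\ref{e.inv}), we find
$$\dot D/D=\operatorname{Tr}\big(P\eta QgP\,T(g)^{-1}\big)=\operatorname{Tr}\big(P\eta QH_-^{-1}PH_-P\big)=-\operatorname{Tr}\big(P\eta H_-^{-1}QH_-P\big).$$
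In terms of Fourier coefficients, $\operatorname{Tr}(PfQhP)=\sum_{k\geq1}k\tr(f_kh_{-k})$. Hence
$$\dot D/D=\frac1{2\pi i}\oint_{|s|=1}\tr(\eta H_-^{-1}H_-')\,ds=\tr\big(\beta\,(H_-^{-1}H_-')(u)\big),$$
where we moved the contour outwards. Outside the circle, $A$ is conjugate to $H_-^{-1}H_-'+\sigma/s+\beta/(s-u)$. Computing the residue of $\frac12\tr A^2$ at $u$ in two ways gives
$$\dot D/D=\sum_{i<m}\frac{\tr(a_ia_m)}{u-p_i}-\frac{\tr(\sigma\beta)}{u}.$$
This is zero, since $a$ and $b(u)$ lie in $X$. As before, the lowest order term in $b$ of $\log D(b,\tau)$ is then independent of $\tau$ and vanishes at $\tau=0$. So $\log D=0$.
\end{proof}

\subsection{Monodromy and growth}

From now on $p_m=u=3$. Put $s_0=1/2$ and $\Delta=\{|s-s_0|\leq1/8\}$. For any $a\in M_n(\CC)^m$, let $Y_a$ be the solution of $Y'=\sum_ia_i(s-p_i)^{-1}Y$ with $Y_a(s_0)=1$. Choose loops $\gamma_i$ based at $s_0$, each going once around $p_i$ and around no other pole. Take $\gamma_i$ inside the unit disc for $i<m$, and $\gamma_m$ inside the half-plane $\operatorname{Re}s>1/4$. Let $\Mon(a)$ be the tuple of monodromy matrices of $Y_a$ along these loops. The map $\Mon$ is entire and commutes with conjugation.

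Using the glued solution $Y$, define
$$\Phi(b)=Y(s_0)^{-1}\,a(b,1/3)\,Y(s_0).$$
By Lemma \ref{l.tau}, $\Phi:X\to X$ is holomorphic. It commutes with conjugation, $\Phi(b)=b+O(|b|^2)$, and $Y_{\Phi(b)}=Y(s_0)^{-1}Y$.

\begin{lemma}\label{l.bounds}
(i) On $\Delta$ we have $\|Y_{\Phi(b)}^{\pm1}\|\leq\exp\big(c\log^2(2+|b|)\big)$.\\
(ii) Let $f$ be a conjugation-invariant polynomial and $R>0$. Then $f$ is bounded on the set of $a\in X$ for which $\Mon(a)$ is conjugate to a tuple of norm at most $R$.
\end{lemma}
\begin{proof}
(i) For a trace class operator with $1+K$ invertible, one has
$$|\det(1+K)|\,\|(1+K)^{-1}\|\leq\prod_j(1+s_j(K))$$
(see \cite[Ch.~V, \S5]{GK}). Since $D=1$, (\ref{e.sing}) gives a bound of the stated form for $T(g)^{-1}$. By (\ref{e.inv}), we get one for $H_+^{-1}$ on $\Delta$. As $\det g=1$, Liouville's theorem gives $\det H_+=1$, so $H_+$ is bounded in the same way. Finally, $Y_-^{\pm1}$ is polynomial in $b$.

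(ii) The tuple $(M_1,\dots,M_m)=\Mon(\Phi(b))$ consists of the monodromies of $Y_-$ along $\gamma_1,\dots,\gamma_{m-1}$ and of $Y_+$ along $\gamma_m$. Thus $M_i=1+2\pi\sqrt{-1}\,b_i+\cdots$. The higher terms are universal noncommutative polynomials, in $b_1,\dots,b_{m-1}$ if $i<m$, and in $\sigma,b_m$ if $i=m$. A substitution with invertible linear part is an automorphism of a free algebra modulo words of length $n$. We can therefore recover first $b_1,\dots,b_{m-1}$, and then $b_m$, as noncommutative polynomials in the $M_i$. This gives a tuple $\rho$ of such polynomials for which the entire map $\Psi=\rho\circ\Mon$ satisfies $\Psi\Phi=\mathrm{id}_X$.

It follows that $\Phi^*$ is a surjective endomorphism of the analytic local ring of $X$ at $0$. This ring is noetherian, so $\Phi^*$ is an automorphism, and $\Phi(X)$ contains a neighbourhood of $0$ in $X$. Hence $\Psi(X)\subset X$ and $\Phi\Psi=\mathrm{id}_X$, first near $0$ and then everywhere. For $a$ as in (ii), $\Psi(a)$ is conjugate to a point in a fixed compact subset of $X$. Now $f(a)=(f\circ\Phi)(\Psi(a))$, and $f\circ\Phi$ is continuous and invariant.
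\end{proof}

We next measure a system by the size of a scalar equation equivalent to it. Let $v$ be a row vector of polynomials in $s$ of degree less than $n$. Put $v_0=v$ and $v_{k+1}=v_k'+v_kA$, where $A=\sum_ia_i/(s-p_i)$. Then $(vY_a)^{(k)}=v_kY_a$. Let $W=\det(v_0,\dots,v_{n-1})$, and let $W_k$ be obtained from it by replacing $v_k$ with $v_n$. Multiply all of these by one fixed power of $\prod_i(s-p_i)$. They become polynomials in $s$, of degree at most a fixed $N$, whose coefficients are polynomial in $a$ and $v$. If $W\neq0$, the entries of $vY_a$ form a basis of solutions of
\begin{equation}\label{e.scalar}
y^{(n)}=\sum_{k<n}\frac{W_k}{W}\,y^{(k)}.
\end{equation}
Use the Euclidean norm on coefficients. Say that $a$ has {\bf size at most $R$} if, for some $v$, we have $W\neq0$ and $\|W_k\|\leq R\|W\|$ for all $k$.

\begin{lemma}\label{l.loj}
Let $f$ be a conjugation-invariant polynomial. If $a\in X$ has size at most $R$, then $|f(a)|\leq c(1+R)^c$.
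\end{lemma}
\begin{proof}
Normalize $\|W\|=1$. For each such $W$, the base point and the loops $\gamma_i$ can be moved slightly so as to avoid its zeros. By compactness, finitely many systems of loops suffice, with $|W|$ bounded below on one of them by a fixed positive constant. Integrating the companion system of (\ref{e.scalar}) along these loops shows that $\Mon(a)$ is conjugate to a tuple of norm at most $e^{c(1+R)}$.

By Lemma \ref{l.bounds}(ii), the supremum of $|f|$ over the points of $X$ of size at most $R$ is finite. By the Tarski--Seidenberg theorem it is a semialgebraic function of $R$. Such a function has polynomial growth \cite[\S2.6]{BCR}.
\end{proof}

\begin{lemma}\label{l.log}
Let $\Lambda\geq2$. If $\|Y_a^{\pm1}\|\leq e^\Lambda$ on $\Delta$, then $a$ has size at most $c\Lambda^c$.
\end{lemma}
\begin{proof}
Let $\epsilon$ be the row vector with entries $(s-s_0)^j/j!$ for $0\leq j<n$. Take for $v$ the Taylor polynomial of $\epsilon Y_a^{-1}$ at $s_0$ of degree less than $n$. Then $(y_1,\dots,y_n)=vY_a$ equals $\epsilon+O((s-s_0)^n)$. So the Wronskian $w_k$ of $y_1,\dots,y_k$ satisfies $w_k(s_0)=1$, and in particular $W\neq0$. By Cauchy's estimates, $|w_k|\leq e^{c\Lambda}$ for $|s-s_0|\leq1/10$.

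By Jensen's formula, $w_k$ has at most $c\Lambda$ zeros $\zeta$ with $|\zeta-s_0|\leq1/20$. Landau's lemma \cite[\S3.9]{Ti} states that
$$\Big|\frac{w_k'}{w_k}-\sum_\zeta\frac1{s-\zeta}\Big|\leq c\Lambda\qquad\text{for }|s-s_0|\leq1/40.$$
Fix $N+1$ disjoint closed intervals of positive length in $|s-s_0|\leq1/50$. Each contains a point at distance at least $1/(c\Lambda)$ from all these zeros, for all $k$. At such a point, Cauchy's estimates bound the first $n$ derivatives of each $\log w_k$ by $c\Lambda^c$.

The monic differential operator of (\ref{e.scalar}) has the classical factorization $(\partial-r_n)\cdots(\partial-r_1)$, where $r_k=(\log(w_k/w_{k-1}))'$ and $w_0=1$. Hence $|W_k|\leq c\Lambda^c|W|$ at our $N+1$ points. These points are uniformly separated, so Lagrange interpolation gives $\|W_k\|\leq c\Lambda^c\|W\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.nil}]
Let $f$ be the trace of a word of length $k\geq1$, and let $b\in X$. Lemmas \ref{l.bounds}(i), \ref{l.log} and \ref{l.loj} give
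$$|f(\Phi(tb))|\leq c\big(\log(2+|tb|)\big)^c\qquad(t\in\CC).$$
The entire function $t\mapsto f(\Phi(tb))$ is therefore constant. Its Taylor series begins with $t^kf(b)$, so $f(b)=0$.
\end{proof}

\begin{corollary}\label{c.finite}
Let $\mathcal P\subset F$ be the span of the spaces $g(F'_+)$ with $g\in\Gamma_0$. There are finitely many elements of $\mathcal P$ whose traces define a finite morphism $\pi:Q_{m,n}\to\CC^l$.
\end{corollary}
\begin{proof}
The space $\mathcal P$ is stable under $\Gamma_0$, hence graded. The common zero set of the traces of its elements satisfies the hypotheses of Theorem \ref{t.nil}, so it consists of the nilpotent tuples. Finitely many homogeneous elements define the same zero set, and Hilbert's theorem applies.
\end{proof}

\section{Semisimple Algebras}

\subsection{The Simple Case}

\begin{theorem}\label{t.simple}
If $a\in M_n(\CC)^m$ generates $M_n(\CC)$, then $a\Gamma$ contains a redundant tuple.
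\end{theorem}

Let $X$ be the closure of the set of all conjugates of points of $a\Gamma$. It is irreducible, by the proof of Lemma \ref{l.irr}. For $b\in X$, let $C(b)$ be the subalgebra generated by the tail of $b$.

There are finitely many conjugacy classes of semisimple subalgebras of $M_n(\CC)$. The tuples whose semisimplification generates a member of a given class form a constructible set. So there is a subalgebra $S\cong\prod_jM_{n_j}(\CC)$ such that, for general $b\in X$, the semisimplified tail generates a conjugate of $S$. We must show that $S=M_n(\CC)$. The idea is that, on $\mathcal P$, a general point of $X$ has the same character as a point of $S^m$.

Put $r=\sum_jn_j$. By semicontinuity, every $b\in X$ satisfies
\begin{equation}\label{e.max}
\begin{gathered}
\dim C(b)/J(C(b))\leq\dim S,\\
\text{each element of $C(b)$ has at most $r$ distinct eigenvalues.}
\end{gathered}
\end{equation}
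Moreover $S^m\subset X$. Indeed, starting from a general point, we may scale the first entry to zero and pass to the semisimplification. This gives a redundant tuple of $S$ in $X$, and Lemma \ref{l.red} applies.

Suppose that $b\in X$ and that $b_m$ has $r$ distinct eigenvalues, with spectral idempotents $e_1,\dots,e_r$. Write $x_{\alpha\beta}=e_\alpha xe_\beta$ for any matrix $x$. By (\ref{e.max}), the $e_\alpha$ are primitive in $C(b)$, so each element of $e_\alpha C(b)e_\alpha$ has a single eigenvalue on the image of $e_\alpha$.

The simple factors of $C(b)/J(C(b))$ partition the indices into {\bf blocks}. The dimension of this quotient is the sum of the squares of the block sizes. A product of elements of $C(b)$ which involves idempotents from two different blocks lies in the radical, and so has trace zero.

Let $X^\circ$ be the set of $b\in X$ such that
\begin{enumerate}
\item the semisimplified tail generates a conjugate of $S$;
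\item $b_m$ has $r$ distinct eigenvalues;
\item $y=b_2$ satisfies $\tr(y_{\alpha\beta}y_{\beta\alpha})\neq0$ for all distinct $\alpha,\beta$ in the same block.
\end{enumerate}
These conditions involve only the tail. They hold on a dense open subset of $X$. For (2), this follows from $S^m\subset X$. For (3), the number of pairs $\alpha\neq\beta$ with nonzero trace is lower semicontinuous where (2) holds, and it equals $\sum_jn_j(n_j-1)$ at a general point of $S^m$.

Fix $b\in X^\circ$, and put $C=C(b)$ and $\bar C=C/J(C)$. The trace descends to $\bar C$, and $\bar C\cong S$ compatibly with traces. For $\alpha\neq\beta$ in one block, the space $\bar e_\alpha\bar C\bar e_\beta$ is the line spanned by $\bar y_{\alpha\beta}$. We extend the projection $C\to\bar C$ to a linear map $x\m\bar x$ on all of $M_n(\CC)$ by requiring
$$\tr\bar x_{\alpha\alpha}=\tr x_{\alpha\alpha},\qquad\tr(\bar x_{\alpha\beta}\bar y_{\beta\alpha})=\tr(x_{\alpha\beta}y_{\beta\alpha}),$$
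the second condition for distinct $\alpha,\beta$ in one block. Let $\bar\chi_b$ be the character of $(\bar b_1,\dots,\bar b_m)$. It is the character of a point of $S^m$.

\begin{lemma}\label{l.cycle}
Let $U$ be the span of $b_1,\dots,b_{m-1}$.\\
(i) For distinct indices $\alpha_1,\dots,\alpha_k$ and $u^1,\dots,u^k\in U$,
$$\tr\big(u^1_{\alpha_1\alpha_2}u^2_{\alpha_2\alpha_3}\cdots u^k_{\alpha_k\alpha_1}\big)=\tr\big(\bar u^1_{\alpha_1\alpha_2}\bar u^2_{\alpha_2\alpha_3}\cdots\bar u^k_{\alpha_k\alpha_1}\big).$$
(ii) Among characters of points of $S^m$, $\bar\chi_b$ is the only one which agrees with $\chi_b$ on $F'+x_1F'$.
\end{lemma}
\begin{proof}
The $e_\alpha$ are polynomials in $b_m$. So, for distinct $i,j<m$, adding $\lambda(b_j)_{\alpha\beta}$ to $b_i$ is an elementary move. These moves let $\operatorname{SL}_{m-1}$ act on each component $(\alpha,\beta)$ independently. Since $m-1\geq2$ and $X$ is closed, we obtain the following.

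\smallskip\noindent
$(*)$ \emph{Given any $u(\alpha,\beta)\in U$, there is $b'\in X$ with $b'_m=b_m$ and $b'_2=\sum_{\alpha,\beta}u(\alpha,\beta)_{\alpha\beta}$.}
\smallskip

(i) The case $k=1$ is the definition, so let $k\geq2$. Suppose first that the indices meet two blocks. The right side is then zero. If the left side were nonzero, a general choice in $(*)$ would keep it nonzero for $b'_2$, and would keep the traces in condition (3) nonzero. The blocks of $C(b')$ would then be strictly coarser than those of $C$, contradicting (\ref{e.max}).

Now suppose that the indices lie in one block, so that the $e_{\alpha_i}$ have a common rank $\mu$. Let $\mu\,\omega(u^1,\dots,u^k)$ be the left side. By $(*)$, the product lies in $e_{\alpha_1}C(b')e_{\alpha_1}$ for some $b'$, so $\omega$ is its only eigenvalue. Choosing bases of the images of the $e_\alpha$, we get
$$\omega(u^1,\dots,u^k)^\mu=\prod_i\det u^i_{\alpha_i\alpha_{i+1}},$$
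with subscripts read modulo $k$. Also $\omega(y,\dots,y)\neq0$ by condition (3). Put
$$\lambda_i(u)=\omega(y,\dots,u,\dots,y)/\omega(y,\dots,y),$$
with $u$ in position $i$. This linear form satisfies
$$\lambda_i(y)=1,\qquad\lambda_i(u)^\mu=\det u_{\alpha_i\alpha_{i+1}}/\det y_{\alpha_i\alpha_{i+1}}.$$
These two properties determine $\lambda_i$, so it depends only on the pair $(\alpha_i,\alpha_{i+1})$. Computing it with $k=2$ gives $\bar u_{\alpha_i\alpha_{i+1}}=\lambda_i(u)\bar y_{\alpha_i\alpha_{i+1}}$. The polynomials $\omega$ and $\omega(y,\dots,y)\prod_i\lambda_i(u^i)$ have the same $\mu$-th power and the same nonzero value at $(y,\dots,y)$. So they are equal, which proves (i).

(ii) Put $x=b_1$. For the agreement we need $\tr(xq)=\tr(\bar x\bar q)$ for all $q\in C$. By definition, this holds for $q=e_\alpha$ and for $q=y_{\beta\alpha}$ with $\alpha\neq\beta$ in one block. These elements span $C$ modulo $J(C)$. It remains to prove $\tr(xq)=0$ for $q\in e_\beta J(C)e_\alpha$.

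The tuple $(x+q,b_2,\dots,b_m)$ lies in $X^\circ$, and $\overline{x+q}=\bar x$. If $\alpha\neq\beta$, apply (i) to both tuples:
$$\tr\big(x_{\alpha\beta}(x_{\beta\alpha}+q)\big)=\tr(\bar x_{\alpha\beta}\bar x_{\beta\alpha})=\tr(x_{\alpha\beta}x_{\beta\alpha}).$$
If $\alpha=\beta$, then by $(*)$ each of $x_{\alpha\alpha}$ and $x_{\alpha\alpha}+q$ has a single eigenvalue on the image of $e_\alpha$. They have equal traces, so their squares have equal traces. As $\tr q^2=0$, we get $2\tr(xq)=0$.

For uniqueness, let a point of $S^m$ have a character agreeing with $\chi_b$ on $F'+x_1F'$. The form $\chi_b(ff')$ on $F'$ has rank $\dim S$. So the tail of this point maps $F'$ onto $S$, with kernel the radical of the form. This determines the tail up to a trace-preserving automorphism of $S$. The values on $x_1F'$ then determine the first entry, because the trace form of $S$ is nondegenerate.
\end{proof}

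\begin{lemma}\label{l.equi}
For each $g\in\Gamma_0$, the identity $\bar\chi_{bg}=\bar\chi_b\circ g$ holds for all $b$ in a dense open subset of $X$.
\end{lemma}
\begin{proof}
It suffices to treat generators of $\Gamma_0$, assuming $b,bg\in X^\circ$. The linear changes of $x_2,\dots,x_m$, and the maps $x_1\mapsto\lambda x_1+f$ with $\lambda\neq0$ and $f\in F'_+$, preserve $F'+x_1F'$. For them the identity follows from Lemma \ref{l.cycle}(ii).

The remaining generator is the transposition of $x_1$ and $x_2$. Since $m\geq3$, it changes neither $b_m$ nor $U$. Expand $\bar\chi_b(w)$ using the idempotents $\bar e_\alpha$, which have rank one in their simple factors of $\bar C$. Each closed path of indices decomposes into cycles without repeated indices. So $\bar\chi_b(w)$ is given by a universal formula in the eigenvalues of $b_m$, their multiplicities, and the right sides in Lemma \ref{l.cycle}(i). By that lemma, the right sides equal the left sides, whose definition treats $b_1$ and $b_2$ symmetrically.
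\end{proof}

\begin{proof}[Proof of Theorem \ref{t.simple}]
For $g\in\Gamma_0$, $f\in F'$ and general $b\in X$, the last two lemmas give
$$\chi_b(g(f))=\chi_{bg}(f)=\bar\chi_{bg}(f)=\bar\chi_b(g(f)).$$
Let $\bar X\subset Q_{m,n}$ be the image of $X$, and let $Z\subset\bar X$ be the closure of the image of $S^m$. The map $\pi$ of Corollary \ref{c.finite} involves only finitely many elements $g(f)$. Hence $\pi(\chi_b)\in\pi(Z)$ for general $b$. As $\pi$ is finite, $\dim\bar X\leq\dim Z$. As $\bar X$ is irreducible, $\bar X=Z$.

The form $\chi(ww')$ on $F$ has rank at most $\dim S$ for every $\chi\in Z$, and it has rank $n^2$ for $\chi=\chi_a$. So $S=M_n(\CC)$. Thus a general point of $X$ is redundant. Redundancy is open and invariant under conjugation, so it holds at some point of $a\Gamma$.
\end{proof}

\subsection{The Semisimple Case}

\begin{proposition}\label{p.ss}
If $a\in S^m$ generates a semisimple complex algebra $S$, then $a\Gamma$ contains a redundant tuple.
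\end{proposition}
\begin{proof}
By Theorem \ref{t.simple} and Lemma \ref{l.irr}, we may assume that the tail of $a$ generates every simple factor. This open condition excludes the subalgebras in Theorem \ref{t.IS}(a).

Now take two factors of equal size. To exclude the corresponding subalgebras in (b), it suffices that some $f\in F'$ have different traces in the two factors. This is again an open condition, so we need only find one point of the orbit where it holds.

Suppose that it fails at $a$. Then we may identify the two factors so that the two tails coincide. The two images $x,x'$ of $a_1$ are different, since $a$ generates $S$. An elementary move replaces them by $x+q$ and $x'+q$, for an arbitrary matrix $q$. The difference
$$\tr(x+q)^2-\tr(x'+q)^2=\tr(x^2-x'^2)+2\tr((x-x')q)$$
is nonzero for some $q$. After exchanging the first two entries, $f=x_2^2$ has the required property. Lemma \ref{l.irr} completes the proof.
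\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
By Lemma \ref{l.red}, it suffices to find a redundant tuple in $aE$ for each generating tuple $a$. Over $\CC$, apply Proposition \ref{p.ss} to $B/J(B)$, and then Proposition \ref{p.lift}.

In general, the algebra $B$, the tuple $a$ and a generating $(m-1)$-tuple are defined over a finitely generated subfield $\KK_0$, which we embed in $\CC$. Some product of elementary moves over $\CC$ makes $a$ redundant. Regard the coefficients of these moves as variables. Redundancy is then guaranteed by the nonvanishing of a determinant, which is a nonzero polynomial over $\KK_0$ in these variables. It is nonzero at some rational point.
\end{proof}

\section{Applications and Examples}

\subsection{Presentations and matrix invariants}

Theorem \ref{t.main} says that a presentation with a spare generator is essentially unique.

\begin{corollary}
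Let $\KK$ have characteristic zero, and let $I,I'$ be ideals of finite codimension in $F$ with $d(F/I)<m$. Then every isomorphism $F/I\to F/I'$ is induced by an element of $E$. In particular, $E$ acts transitively on the ideals with a given finite-dimensional semisimple quotient.
\end{corollary}
\begin{proof}
Apply Theorem \ref{t.main} to the two resulting surjections $F\to F/I'$. A semisimple algebra is generated by two elements over $\overline{\KK}$. The same then holds over $\KK$, since generation is an open condition and $\KK$ is infinite.
\end{proof}

Recall that the {\bf representation type} of a semisimple module $\bigoplus_jV_j^{\mu_j}$, with the $V_j$ simple and pairwise non-isomorphic, is the unordered list of pairs $(\mu_j,\dim V_j)$. The following removes the hypothesis $m\geq n+1$ from the theorems of \cite{Re}. It uses only automorphisms which come from the free algebra.

\begin{corollary}
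Let $\KK$ be algebraically closed of characteristic zero, and let $m\geq3$ and $n\geq1$. The orbits of $E$ on $Q_{m,n}$ are the sets of points of a fixed representation type. The action on the simple representations is $k$-transitive for every $k$.
\end{corollary}
\begin{proof}
Automorphisms of $F$ preserve types. A point of a given type comes from a generating tuple of $\prod_jM_{\dim V_j}(\KK)$. A list of $k$ distinct simple points comes from a generating tuple of $M_n(\KK)^k$. Apply Theorem \ref{t.main} to these algebras.
\end{proof}

\subsection{Nilpotent coordinates and large characteristic}

\begin{corollary}
Let $a\in M_n(\CC)^m$. If the first entry of $ag$ is a nilpotent matrix for every $g\in\Gamma_0$, then $a$ is a nilpotent tuple.
\end{corollary}
\begin{proof}
The tuples with this property form a closed set $X$, stable under $\Gamma_0$ and conjugation. For $b\in X$ and $f\in F'_+$, the matrix $\lambda b_1+f(b)$ is nilpotent for all $\lambda\neq0$, hence also for $\lambda=0$. So the tail of $b$ is nilpotent, and Theorem \ref{t.nil} applies.
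\end{proof}

\begin{corollary}
For each $m\geq3$ and each $N$, there is $p_0$ such that Theorem \ref{t.main} holds for all algebras of dimension at most $N$ over all fields, finite or infinite, of characteristic greater than $p_0$.
\end{corollary}
\begin{proof}
Otherwise there are counterexamples with characteristics tending to infinity. In bounded dimension, generation and the condition $d(B)<m$ are first order statements about the structure constants and the coordinates of the tuples. In a nonprincipal ultraproduct, which has characteristic zero, the two tuples are therefore connected by finitely many elementary moves. By \L o\'s's theorem, moves of the same shape connect them in almost all of the factors. This is a contradiction.
\end{proof}

\subsection{Two examples}

\begin{example}
For $m=2$, every elementary move fixes $[a_1,a_2]$. If $(a_1,a_2)$ generates $M_n(\KK)$ with $n\geq2$, this commutator is nonzero. So $(a_1,a_2)$ and $(2a_1,a_2)$ are not connected by elementary moves. The bound $m\geq3$ is therefore sharp.
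\end{example}

\begin{example}\label{e.linear}
Let $V=\Lambda^0\oplus\Lambda^1\oplus\Lambda^2$ be formed from the exterior powers of $\CC^3$, and identify $\Lambda^3$ with $\Lambda^0$. Let $a_i$ act on $V$ by exterior multiplication by the $i$-th basis vector. Any product of five elements from a two-dimensional subspace of the span of the $a_i$ is zero. Indeed, on each summand such a product includes three consecutive steps starting from $\Lambda^0$. However, $a_1a_2a_3$ fixes $1\in\Lambda^0$. So Theorem \ref{t.nil} fails if $\Gamma_0$ is replaced by $\GL_3$.

Since $a$ is not nilpotent, $V$ has a composition factor on which $a$ is not nilpotent. This factor has dimension greater than one, because each $a_i$ is a nilpotent matrix. On it, $a$ generates the full matrix algebra, while any two linear combinations of its entries lie in a block triangular subalgebra. Thus nonlinear moves are needed in Theorem \ref{t.simple}.
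\end{example}

\begin{thebibliography}{99}
\bibitem{Ar} M. Artin, On Azumaya algebras and finite dimensional representations of rings, J. Algebra 11 (1969).
\bibitem{AG} N. Avni, T. Gelander, Cosets with constant characteristic polynomial, arXiv:2609.27204.
\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{CGL} M. Cafasso, P. Gavrylenko, O. Lisovyy, Tau functions as Widom constants, Comm. Math. Phys. 365 (2019).
\bibitem{CG} K. Clancey, I. Gohberg, \emph{Factorization of Matrix Functions and Singular Integral Operators}, Birkh\"auser, 1981.
\bibitem{Du} M. J. Dunwoody, Nielsen transformations, in \emph{Computational Problems in Abstract Algebra}, Pergamon, 1970.
\bibitem{GL} P. Gavrylenko, O. Lisovyy, Fredholm determinant and Nekrasov sum representations of isomonodromic tau functions, Comm. Math. Phys. 363 (2018).
\bibitem{Ge} T. Gelander, $\mathrm{Aut}(F_n)$ actions on representation spaces, J. Algebra 656 (2024), 206--225.
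\bibitem{Gi} R. Gilman, Finite quotients of the automorphism group of a free group, Canad. J. Math. 29 (1977).
\bibitem{GK} I. Gohberg, M. Krein, \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}, Amer. Math. Soc., 1969.
\bibitem{IS} M. C. Iovanov, A. Sistko, Maximal subalgebras of finite-dimensional algebras, arXiv preprint, May 2017.
\bibitem{JMU} M. Jimbo, T. Miwa, K. Ueno, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I, Physica D 2 (1981).
\bibitem{Ka} S. Kaliman, Extensions of isomorphisms between affine algebraic subvarieties of $k^n$ to automorphisms of $k^n$, Proc. Amer. Math. Soc. 113 (1991).
\bibitem{Katz} N. Katz, A simple algorithm for cyclic vectors, Amer. J. Math. 109 (1987).
\bibitem{KR} J. Kuttler, Z. Reichstein, Is the Luna stratification intrinsic?, Ann. Inst. Fourier 58 (2008).
\bibitem{La} I. Laine, \emph{Nevanlinna Theory and Complex Differential Equations}, de Gruyter, 1993.
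\bibitem{Lu} A. Lubotzky, Dynamics of $\mathrm{Aut}(F_n)$ actions on group presentations and representations, arXiv:1109.0155.
\bibitem{Pak} I. Pak, What do we know about the product replacement algorithm?, in \emph{Groups and Computation III}, de Gruyter, 2001.
\bibitem{PP} V. Platonov, A. Potapchik, New combinatorial properties of linear groups, J. Algebra 235 (2001).
\bibitem{Pr} C. Procesi, The invariant theory of $n\times n$ matrices, Adv. Math. 19 (1976).
\bibitem{Re} Z. Reichstein, On automorphisms of matrix invariants, Trans. Amer. Math. Soc. 340 (1993), 353--371.
\bibitem{SS} D. Sercombe, A. Shalev, Random generation of associative algebras, arXiv:2009.01115.
\bibitem{Sr} V. Srinivas, On the embedding dimension of an affine variety, Math. Ann. 289 (1991).
\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford, 1986.
\bibitem{Wi} H. Widom, Asymptotic behavior of block Toeplitz matrices and determinants, Adv. Math. 13 (1974).
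\end{thebibliography}

\end{document}
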